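\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\lc}{lc}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Pr\"ufer domains of injective dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Matlis proved in 1959 that a valuation domain has self-injective
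dimension at most one if and only if it is almost maximal, and raised
the corresponding problem for Pr\"ufer domains.
 We show that an abelian lattice-ordered group is the group of
invertible ideals of a Pr\"ufer (or B\'ezout) domain of self-injective
dimension at most one if and only if its polars are direct summands and
its bounded disjoint families have suprema.
 Such a domain is almost maximal only when the group is a direct sum of
totally ordered groups; this can fail even for an almost Dedekind
domain.
 In finite Krull dimension we also characterize the domains themselves,
by a factorization property of their principal ideals.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 The group $\Q/\Z$ is divisible, and therefore injective.
 For the same reason, the module $K=Q/R$ is injective whenever $R$ is
a Dedekind domain with the field of fractions~$Q$.
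 Over other domains divisible modules need not be injective, and
the injectivity of $K$ becomes a real restriction.
 As $Q$ is always injective, it means that the $R$-module $R$ has
injective dimension at most~$1$.
 Among Noetherian domains, this singles out the Gorenstein domains of
Krull dimension at most~$1$ (cf.~\cite{Bass}).

 For valuation domains, it is a completeness condition.
 A ring is \emph{linearly compact} if any family of cosets of ideals
with the finite intersection property has a common element, and
a domain is \emph{almost maximal} if its quotients by nonzero ideals
are linearly compact.
 Matlis~\cite{Mat1} proved that, for a valuation domain~$R$,
\begin{equation} \label{matlis-equiv}
 \text{$Q/R$ is injective}\quad\Longleftrightarrow\quad
 \text{$R$ is almost maximal},
\end{equation}
and raised the problem of extending this theorem to Pr\"ufer domains.

 The almost maximal side of~\eqref{matlis-equiv} is well understood.
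 Brandal~\cite{Br1} showed that a domain is almost maximal if and only
if its localizations at maximal ideals are almost maximal and it is
\emph{h-local}, that is, each nonzero element lies in finitely many
maximal ideals and each nonzero prime ideal lies in only one.
 Homological characterizations of almost maximal Pr\"ufer domains,
which involve other modules besides~$K$, were found by
Olberding~\cite{Olb} and Salce~\cite{Sal}.
 What is known about the injectivity of $K$ alone consists mostly of
additional hypotheses under which~\eqref{matlis-equiv} survives.
 The basic result is due to Brandal~\cite{Br2}: if $K$ is injective and
no maximal ideal is contained in the union of the others, then $R$ is
h-local.
 See also~\cite{Fac}, \cite{Olb}, and~\cite[Chapter~IX]{FS}.

 Some hypothesis is needed.
 By the classical interpolation theorem, the quotient of the ring of
entire functions by a nonzero principal ideal is a product of rings of
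the form $\C[z]/(z^m)$.
 It follows that this B\'ezout domain has injective dimension~$1$,
although it is not h-local.
 The observation is elementary, and we claim no priority for it; homological
invariants of this ring were studied by Jensen~\cite{Jen}.
 It shows that Matlis' problem calls for a description of a new class
of rings.
 The purpose of this paper is to give one.

 The ideal theory of a Pr\"ufer domain $R$ is encoded in
the lattice-ordered group $\Inv(R)$ of its invertible fractional ideals.
 This group determines the lattice of ideals with its multiplication,
the spectrum, and the value groups of all the localizations.
 By the Krull--Kaplansky--Jaffard--Ohm
theorem~\cite[Theorem~III.5.3]{FS}, every abelian lattice-ordered group
arises in this way.
 Call such a group $G$ \emph{conditionally orthocomplete} if all its
polars are direct summands and all bounded families of pairwise disjoint
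positive elements have suprema.
 We prove in Theorem~\ref{main-thm} that
\begin{equation} \label{main-equiv}
 \begin{gathered}
 G\simeq\Inv(R)\ \text{for a Pr\"ufer domain $R$ with $Q/R$ injective}\\
 \Longleftrightarrow\quad\text{$G$ is conditionally orthocomplete}.
 \end{gathered}
\end{equation}
 The domain can be chosen to be B\'ezout and to contain any given field.
 In fact, any Pr\"ufer domain whose group satisfies the condition has
an extension of injective dimension at most~$1$ with the same ideals
(Corollary~\ref{extension-cor}).

 For totally ordered groups, the existence assertion
in~\eqref{main-equiv} follows from Krull's construction of maximal
valuation domains~\cite{Kr}.
 Almost maximal B\'ezout domains with several maximal ideals were
constructed by S.~Wiegand~\cite{Wie} and V\'amos~\cite{Vam}.
 The groups of such domains are direct sums of totally ordered groups.
 The class in~\eqref{main-equiv} is much wider: it includes all
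the conditionally complete lattice-ordered groups, such as the group of
bounded sequences of integers or the real space $L^\infty[0,1]$.

 The group also tells exactly how much of~\eqref{matlis-equiv} remains
true.
 Let $R$ be a Pr\"ufer domain with $K$ injective, and consider infinite
sequences of pairwise disjoint elements $g_n>0$ in $\Inv(R)$.
 Then
\begin{align}
 \text{$R$ is almost maximal}\ &\Longleftrightarrow\
 \text{no such sequence $(g_n)$ is bounded}, \label{global-equiv} \\
 \text{all $R_M$ are almost maximal}\ &\Longleftrightarrow\
 \text{no sequence $(ng_n)$ is bounded} \label{local-equiv}
\end{align}
(Corollary~\ref{almost-maximal-cor} and Theorem~\ref{local-thm}).
 Thus the ring of entire functions has a localization which is not
almost maximal.
 On the other hand, \eqref{main-equiv}~produces domains of injective
dimension~$1$ which are not h-local, even though all their
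localizations at maximal ideals are discrete valuation rings.

 The conditions~\eqref{local-equiv} hold automatically in finite Krull
dimension, and there we obtain a criterion for the ring itself
(Corollary~\ref{finite-dim-cor}).
 A Pr\"ufer domain of finite Krull dimension has injective dimension at
most~$1$ if and only if its nonzero principal ideals are products of
invertible ideals $I$ of two kinds: either $I$ lies in a single maximal
ideal $M$, and $R_M$ is almost maximal; or $R/I$ is a self-injective
von~Neumann regular ring.
 Almost maximal domains are those for which the first kind suffices.
 In infinite Krull dimension, it is the ideal theories that we classify,
rather than the rings.

 A few words about the proofs.
 Under the Matlis equivalence~\cite{Mat2}, the torsion module $K$
corresponds to the completion $\Hom_R(K,K)=\varprojlim_{r\ne0}R/rR$,
and the injectivity of $K$ can be tested on the rings $R/rR$.
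 In one direction, this supplies many idempotents, which force
the conditions on~$G$.
 In the other direction, it leaves us free to enlarge the field $Q$ as
much as we like, provided that the group $G$ does not change.
 So we adjoin solutions of systems of congruences one by one.
 The difficulty is that each solution has to be assigned values at all
the maximal ideals at once, in such a way that they fit together into
elements of~$G$.
 We achieve this by carrying out the limit augmentation of valuations of
MacLane and Vaqui\'e~\cite{Mac,Vaq} over the Boolean algebra of polars
of~$G$.
 The point of view is that of Boolean-valued analysis~\cite{KK}, but no
models of set theory are used.

\Section{Preliminaries}

 All rings in this paper are commutative.
 The letter $R$ stands for a domain, $Q$~for its field of fractions, and
$K$ for the $R$-module $Q/R$.
 The cardinality of the continuum is denoted by~$\fc$.
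 We will need the two results of Matlis~\cite{Mat1} and
Brandal~\cite{Br1} mentioned in the introduction.

\begin{thm} \label{quoted-thm}
\textup{(a)} A valuation domain $R$ is almost maximal if and only if
the $R$-module $K$ is injective. \par
\textup{(b)} A domain $R$ is almost maximal if and only if it is h-local
and $R_M$ is almost maximal for every maximal ideal~$M$. \qed
\end{thm}

 The passage between the module $K$ and the quotient rings of $R$ is
provided by the following lemma.

\begin{lem} \label{k-criterion}
 For any domain $R$, the following conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the $R$-module $K$ is injective;
\item the ring $R/I$ is self-injective for every invertible ideal
$I\subset R$;
\item every nonzero principal ideal of $R$ is a finite product of
invertible ideals $I$ for which the rings $R/I$ are self-injective.
\end{enumerate}
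\end{lem}

\begin{proof}
 Let $I\subset R$ be an invertible ideal.
 It is a projective module, and the restriction map
$K\rarrow\Hom_R(I,K)=Q/I^{-1}$ is surjective with the kernel $I^{-1}/R$.
 Hence $\Hom_R(R/I,K)=I^{-1}/R$ and $\Ext^n_R(R/I,K)=0$ for $n\ge1$.
 So the functor $\Hom_R(R/I,{-})$ takes an injective resolution of $K$
to an injective resolution of the $R/I$-module $I^{-1}/R$, and
$$
 \Ext^1_R(N,K)\simeq\Ext^1_{R/I}(N,\,I^{-1}/R)
$$
for every $R/I$-module~$N$.
 The $R/I$-module $I^{-1}/R=I^{-1}\ot_RR/I$ is invertible, so it is
injective if and only if $R/I$~is.
 Thus $R/I$ is self-injective if and only if $\Ext^1_R(N,K)=0$ for all
$R/I$-modules~$N$.

 This proves (i)~$\Longrightarrow$~(ii), and
(ii)~$\Longrightarrow$~(iii) is trivial.
 Under~(iii), for any nonzero ideal $J$, the module $R/J$ has a finite
filtration whose successive quotients are modules over self-injective
rings $R/I$ as above.
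 Therefore $\Ext^1_R(R/J,K)=0$, and Baer's criterion gives~(i).
\end{proof}

 We write $\Max A$ for the set of maximal ideals of a ring $A$, with
the Zariski topology.

\begin{lem} \label{self-injective-lem}
 Let $A$ be a self-injective ring.  Then \par
\textup{(a)} the space\/ $\Max A$ is compact and Hausdorff, with a base
of clopen sets; the clopen sets correspond bijectively to
the idempotents of~$A$; and the maximal ideals containing a given
finitely generated ideal form a clopen set; \par
\textup{(b)} the map $A\rarrow A_M$ is surjective for every
$M\in\Max A$, and $A_M$ is a direct factor of $A$ when $M$ is
an isolated point; \par
\textup{(c)} every invertible $A$-module is cyclic; \par
\textup{(d)} the map $A\rarrow\prod_je_jA$ is surjective for any family
of pairwise orthogonal idempotents~$e_j$.
\end{lem}

\begin{proof}
 By Utumi's theorem~\cite[\S13]{Lam}, the quotient $\bar A$ of $A$ by its
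Jacobson radical is von~Neumann regular, and the idempotents of $\bar A$
lift to~$A$.
 Part~(a) follows, as $\Max A$ is the spectrum of~$\bar A$.
 Part~(b): the localization of $A$ at the set of all idempotents not
belonging to $M$ is a quotient ring of~$A$.
 It is local by~(a), hence equal to~$A_M$.
 When $M$ is isolated, one idempotent suffices.
 Part~(c): an invertible $\bar A$-module is free on each member of
a finite partition of the spectrum into clopen sets, so it is free;
now use Nakayama's lemma.
 Part~(d): given $a_j\in e_jA$, the map $\bigoplus_je_jA\rarrow A$
taking $e_j$ to~$a_j$ is the multiplication by some $a\in A$.
\end{proof}

 By an \emph{$\ell$-group} we mean an abelian lattice-ordered group,
written additively; see~\cite{Dar} for the basic facts recalled below.
 We put $G^+=\{g\in G\mid g\ge0\}$, \ $g^+=g\vee0$, and
$|g|=g\vee(-g)$.
 Two elements $g$, $h$ are \emph{disjoint} if $|g|\wedge|h|=0$.
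 The set $Y^\perp$ of all elements disjoint from every element of
a subset $Y\subset G$ is a convex $\ell$-subgroup.
 Subgroups of this form are called \emph{polars}.
 They form a complete Boolean algebra $B$, in which the meet is
the intersection and the complement of $C$ is~$C^\perp$.

 We say that $G$ is \emph{conditionally orthocomplete} if
\begin{enumerate}
\renewcommand{\theenumi}{O\arabic{enumi}}
\item $G=C\oplus C^\perp$ for every polar $C$; and
\item every nonempty family of pairwise disjoint elements of $G^+$ which
is bounded above has a supremum.
\end{enumerate}
 Direct sums and direct products of totally ordered groups have these
properties.
 So do all the conditionally complete $\ell$-groups, by the Riesz
decomposition theorem.
 The group of eventually constant sequences of integers has neither.

 Suppose that (O1) holds.
 The decompositions in~(O1) are direct products of $\ell$-groups, so
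the projections preserve all existing suprema and infima.
 From now on we denote polars by letters $b$,~$c$, and write $bg$ for
the projection of $g$ to~$b$.
 A relation between elements of $G$ is said to hold \emph{on~$b$} if it
holds between their projections.
 The \emph{support} $[g]=\{g\}^{\perp\perp}$ of $g$ is the least
$b\in B$ with $bg=g$.
 One has $g=0$ on $b$ if and only if $b\wedge[g]=0$.
 In particular, if $g$ and $h$ are disjoint, then $h=0$ on~$[g]$.

\begin{lem} \label{gluing-lem}
 Let $G$ be an $\ell$-group satisfying~\textup{(O1)}, and let $b$ be
the supremum of a family of polars~$b_j$. \par
\textup{(a)} If $g\le g'$ on every $b_j$, then $g\le g'$ on~$b$. \par
\textup{(b)} Assume that \textup{(O2)} holds and the $b_j$ are pairwise
disjoint.
 Let $g_j$, $g'$, $g''\in G$ satisfy $g'\le g_j\le g''$ on~$b_j$.
 Then there is a unique $g\in bG$ such that $g=g_j$ on $b_j$ for
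all~$j$. \par
\textup{(c)} For every ultrafilter $p$ in $B$, the quotient
$G_p=G/\{g\mid[g]\notin p\}$ is a totally ordered group.
 The map $G\rarrow\prod_pG_p$ is an embedding of $\ell$-groups.
 If $g\ge0$ and $[g]=1$, then the image of $g$ in every $G_p$ is
strictly positive.
\end{lem}

\begin{proof}
 Part~(a): the support of $(g-g')^+$ is disjoint from every $b_j$, hence
from~$b$.
 Part~(b): the elements $u_j=b_j(g_j-g')\ge0$ are pairwise disjoint and
bounded by $|g''-g'|$.
 Their supremum $u$ satisfies $b_ju=u_j$, so one can take $g=b(u+g')$.
 Uniqueness follows from~(a).
 Part~(c): the elements with $[g]\notin p$ form a convex
$\ell$-subgroup.
 It contains one of the disjoint elements $g^+$ and $(-g)^+$, for
any~$g$; so the quotient is totally ordered.
 The other two assertions hold because every nonzero polar belongs to
some ultrafilter and $1$ belongs to all of them.
\end{proof}

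\Section{The Group of Invertible Ideals} \label{group-secn}

 Let $R$ be a Pr\"ufer domain and $G=\Inv(R)$.
 We denote by $I_g$ the fractional ideal corresponding to $g\in G$, and
order $G$ by the reverse inclusion.
 So
$$
 I_{g+h}=I_gI_h,\qquad I_{g\wedge h}=I_g+I_h,\qquad
 I_{g\vee h}=I_g\cap I_h.
$$
 For $x\in Q^\times$, the element $v(x)\in G$ is defined by
$I_{v(x)}=xR$.
 Every element of $G$ is bounded above by $v(r)$ for some nonzero
$r\in R$.
 For each maximal ideal $M$, localization gives a surjective
$\ell$-group homomorphism $v_M\colon G\rarrow\Gamma_M$ onto the value
group of~$R_M$.
 One has $g\le h$ if and only if $v_M(g)\le v_M(h)$ for all~$M$.

\begin{thm} \label{necessity-thm}
 If $R$ is a Pr\"ufer domain and $K$ is injective, then
the $\ell$-group $G=\Inv(R)$ is conditionally orthocomplete.
\end{thm}

\begin{proof}
 Condition~(O1): the map $g\longmapsto K_g=I_{-g}/R$ is an isomorphism
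of the lattice $G^+$ onto the lattice of finitely generated submodules
of~$K$.
 The submodule $K_g$ is the annihilator of $I_g$ in $K$, so it is
preserved by all the endomorphisms of~$K$.

 Given a polar $C$, let $N$ be the union of the submodules $K_g$ with
$0\le g\in C$, and let $N'$ be the similar union for~$C^\perp$.
 Then $N\cap N'=0$.
 Any submodule $E\subset K$ with $E\cap N'=0$ is contained in $N$,
because $K_g\cap N'=0$ implies $g\in C^{\perp\perp}=C$.
 Applying this to an injective envelope of $N$ inside $K$, we see that
$N$ is injective.
 By symmetry, so is~$N'$.
 Hence $K=N\oplus N'\oplus E$ for some $E$, and the same remark shows
that $E=0$.
 Now, for any $g\in G^+$, we have $K_g=(K_g\cap N)\oplus(K_g\cap N')$.
 The summands are finitely generated, so they have the form $K_{g'}$ and
$K_{g''}$ with $g'\in C$ and $g''\in C^\perp$.
 Thus $g=g'\vee g''=g'+g''$.

 Condition~(O2): let $g_j\ge0$ be pairwise disjoint elements bounded by
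$h=v(r)$, where $0\ne r\in R$.
 Put $b_j=[g_j]$ and $A=R/rR$.
 The ring $A$ is self-injective by Lemma~\ref{k-criterion}.
 The ideals corresponding to $b_jh$ and $h-b_jh$ are comaximal with
the product $rR$, so $R/I_{b_jh}=e_jA$ for an idempotent $e_j\in A$.
 These idempotents are pairwise orthogonal, since the elements $b_jh$
are pairwise disjoint.

 By Lemma~\ref{self-injective-lem}(c), the $A$-module
$I_{g_j}/rI_{g_j}$ is generated by the image of some $a_j\in I_{g_j}$.
 As $rR\subset I_{b_jh}\subset I_{g_j}$, we get
$I_{g_j}=a_jR+I_{b_jh}$.
 By Lemma~\ref{self-injective-lem}(d), there is $a\in R$ congruent to
$a_j$ modulo $I_{b_jh}$ for all~$j$.
 Define $g$ by $I_g=aR+rR$.
 Then $0\le g\le h$, and so
$$
 b_jg=g\wedge b_jh=g_j\qquad\text{for all $j$}.
$$
 Let $b$ be the supremum of the polars~$b_j$.
 The element $bg$ is an upper bound of the family~$g_j$.
 If $u$ is another one, then $g\le u$ on every $b_j$, and
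Lemma~\ref{gluing-lem}(a) gives $bg\le bu\le u$.
\end{proof}

 The next proposition, which does not require $R$ to be Pr\"ufer, shows
that the failure of h-locality can only occur on a large scale.

\begin{prop} \label{dichotomy-prop}
 Let $R$ be a domain for which $K$ is injective.
 Then one of the following holds: \par
\textup{(a)} $R$ is h-local, and $Q/R_M$ is an injective $R_M$-module
for every maximal ideal~$M$; \par
\textup{(b)} some nonzero element of $R$ lies in at least $2^\fc$
maximal ideals, and the cardinality of $R$ is at least~$\fc$.
\end{prop}

\begin{proof}
 Suppose that $\Max(R/rR)$ is finite for every $r\ne0$.
 By Lemma~\ref{self-injective-lem}, the ring $R/rR$ is the product of
the self-injective local rings $R_M/rR_M$.
 So $R$ is h-local, and Lemma~\ref{k-criterion} applied to $R_M$
gives~(a).
 If $\Max(R/rR)$ is infinite, then it contains an infinite sequence of
pairwise disjoint nonempty clopen sets.
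 By Lemma~\ref{self-injective-lem}(d), the ring $R/rR$ maps onto
a countably infinite product of fields.
 Such a product has at least $\fc$ elements, and its maximal ideals
correspond to the $2^\fc$ ultrafilters on a countable set.
\end{proof}

 Let us fix some notation for a Pr\"ufer domain $R$ with injective~$K$.
 Given $0\ne r\in R$, we put $h=v(r)$ and identify $X_r=\Max(R/rR)$ with
the set of maximal ideals $M$ of $R$ for which $v_M(h)>0$.
 For any $g\in G$, the set
$$
 V(g)=\{M\in X_r\mid v_M(g)>0\}
$$
is clopen in $X_r$ by Lemma~\ref{self-injective-lem}(a), since it
consists of the maximal ideals containing~$I_{g^+}$.
 A clopen set $W\subset X_r$ corresponds to a direct factor of $R/rR$,
which is the quotient of $R$ by a finitely generated ideal.
 So there is an element $h_W\in G^+$ with
\begin{equation} \label{component}
 v_M(h_W)=v_M(h)\ \text{ for $M\in W$},\qquad
 v_M(h_W)=0\ \text{ for all other $M$}.
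\end{equation}

\begin{cor} \label{almost-maximal-cor}
 For a Pr\"ufer domain $R$ with injective $K$, the following conditions
are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $R$ is almost maximal;
\item $R$ is h-local;
\item every nonzero element of $R$ lies in fewer than $2^\fc$ maximal
ideals;
\item $G$ is a direct sum of totally ordered groups;
\item no infinite sequence of pairwise disjoint elements $g_n>0$ in $G$
is bounded above.
\end{enumerate}
\end{cor}

\begin{proof}
 The equivalence of (i), (ii), and~(iii) follows from
Proposition~\ref{dichotomy-prop} and Theorem~\ref{quoted-thm}.
 Under~(ii), the maps $v_M$ embed $G$ into $\bigoplus_M\Gamma_M$.
 Given $0<\gamma\in\Gamma_M$, choose $u\in G^+$ with $v_M(u)=\gamma$ and
$r\ne0$ with $h=v(r)\ge u$.
 Then $u\wedge h_{\{M\}}$ is mapped to the element $\gamma$ of
the summand~$\Gamma_M$.
 So the embedding is onto, which proves~(iv).
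 Clearly, (iv) implies~(v).
 Finally, if some $X_r$ is infinite, then it contains pairwise disjoint
nonempty clopen sets $W_1$, $W_2$,~\dots, and the elements $h_{W_n}$
violate~(v).
 Thus (v) implies~(iii).
\end{proof}

\Section{Almost Maximal Localizations}

 We now ask when the local half of Matlis' theorem persists.
 The obstruction comes from ultraproducts.
 A \emph{chain ring} is a nonzero ring whose ideals are totally ordered
by inclusion; an ultraproduct of chain rings is again a chain ring.

\begin{lem} \label{ultraproduct-lem}
 Let $A_n$, $n\ge1$, be chain rings, and let $t_n\in A_n$ be nonunits
with $t_n^n\ne0$.
 Then there is an ultrafilter\/ $\cU$ on the set of positive integers
for which the ultraproduct $A_\cU$ of the rings $A_n$ is not linearly
compact and has infinite Krull dimension.
\end{lem}

\begin{proof}
 Notice that
\begin{equation} \label{powers}
 t_n^k\notin t_n^lA_n\qquad\text{for $0\le k<l\le n$}.
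\end{equation}

 To choose the ultrafilter, consider the countable set of all pairs
$d=(m,\prec)$, where $m\ge1$ and $\prec$ is a total order on
$\{0,1\}^m$.
 Assign to these pairs distinct integers $n(d)\ge2^m$.
 Enumerate all infinite binary sequences as $\xi_\alpha$,
$\alpha<\fc$, without repetitions.
 Let $f_\alpha(n(d))$ be the number of $\prec$-predecessors of
the initial segment of length $m$ of $\xi_\alpha$, and put
$f_\alpha(n)=0$ for the remaining integers~$n$.
 Then $0\le f_\alpha(n)<n$.
 For any $\alpha_1<\dots<\alpha_k$, there is an $n$ with
$f_{\alpha_1}(n)<\dots<f_{\alpha_k}(n)$.
 Hence there is an ultrafilter $\cU$ containing all the sets
$\{n\mid f_\alpha(n)<f_\beta(n)\}$ with $\alpha<\beta$.
 It is obviously nonprincipal.
 Let $\tau_\alpha\in A_\cU$ be the class of the sequence
$(t_n^{f_\alpha(n)})$.
 By~\eqref{powers}, the ideals $\tau_\alpha A_\cU$ are strictly
decreasing.

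 Let $Y_n\subset A_n$ be the finite set of all sums $\sum_{k\in S}t_n^k$
with $S\subset\{0,\dots,n-1\}$, and let $Y\subset A_\cU$ be the image of
$\prod_nY_n$.
 Then $Y$ has at most $\fc$ elements.
 It has the following two properties.
\begin{itemize}
\item For any $y\in Y$ and $\alpha<\fc$, there is $y'\in Y$ such that
$y'-y$ is a unit multiple of~$\tau_\alpha$.
 Indeed, add or remove the summand $t_n^{f_\alpha(n)}$ in each
coordinate.
\item For any $x\in A_\cU$, there is $y\in Y$ such that
$x-y\in(x-y')A_\cU$ for all $y'\in Y$.
 Indeed, choose $y_n\in Y_n$ for which the ideal $(x_n-y_n)A_n$ is
the smallest.
\end{itemize}

 Assume that $A_\cU$ is linearly compact.
 For every function $\sigma\colon\alpha\rarrow\{0,1\}$ on an ordinal
$\alpha\le\fc$, we construct by recursion an element $y_\sigma\in Y$
such that
$$
 y_\sigma-y_{\sigma|\beta}\in\tau_\beta A_\cU
 \qquad\text{for all $\beta<\alpha$}.
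$$
 Start with $y_\varnothing=0$.
 For $\alpha=\beta+1$, put $y_\sigma=y_{\sigma|\beta}$ if
$\sigma(\beta)=0$; otherwise use the first property to make
$y_\sigma-y_{\sigma|\beta}$ a unit multiple of~$\tau_\beta$.
 For a limit ordinal $\alpha$, the cosets
$y_{\sigma|\beta}+\tau_\beta A_\cU$ form a chain, so they have a common
element.
 By the second property, they have one in $Y$, which we take
for~$y_\sigma$.
 If two functions $\sigma$, $\sigma'$ on $\fc$ first differ at $\beta$,
then $y_\sigma-y_{\sigma'}$ is congruent to a unit multiple of
$\tau_\beta$ modulo $\tau_{\beta+1}$, so it is nonzero.
 Thus $Y$ has at least $2^\fc$ elements, a contradiction.

 Finally, for $j\ge1$ let $s_j\in A_\cU$ be the class of
$(t_n^{\lfloor n^{1/j}\rfloor})$.
 These are nonunits, and $s_{j+1}$ divides~$s_j$.
 By~\eqref{powers}, no power of $s_{j+1}$ is divisible by~$s_j$.
 In a chain ring the radical of a proper ideal is prime; so the radicals
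of the ideals $s_jA_\cU$ form an infinite chain of primes.
\end{proof}

 We keep the notation of Section~\ref{group-secn}.
 A sequence of pairwise disjoint elements $g_n>0$, $n\ge1$, in $G$ will
be called \emph{steep} if the set $\{ng_n\mid n\ge1\}$ is bounded above.

\begin{prop} \label{steep-prop}
 Let $R$ be a Pr\"ufer domain such that $K$ is injective and $G$
contains a steep sequence.
 Then there is a maximal ideal $M$ for which $R_M$ is not almost maximal
and has infinite Krull dimension.
\end{prop}

\begin{proof}
 Choose $r\ne0$ in $R$ with $ng_n\le v(r)$ for all~$n$.
 The clopen sets $V(g_n)\subset X_r$ are nonempty and pairwise disjoint.
 Pick $M_n\in V(g_{n+1})$, and put $A_n=R_{M_n}/rR_{M_n}$.
 The image $t_n\in A_n$ of a generator of $I_{g_{n+1}}R_{M_n}$ is
a nonunit with $t_n^n\ne0$.
 By Lemma~\ref{self-injective-lem}(b,d), the map
$R/rR\rarrow\prod_nA_n$ is surjective.
 So the ring $A_\cU$ of Lemma~\ref{ultraproduct-lem} is a local quotient
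ring of $R/rR$.
 Therefore, it is the quotient of some $R_M$ by a nonzero ideal.
\end{proof}

\begin{thm} \label{local-thm}
 For a Pr\"ufer domain $R$, the following conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $K$ is injective, and $R_M$ is almost maximal for every maximal
ideal~$M$;
\item $K$ is injective, and $G$ contains no steep sequence;
\item every nonzero principal ideal is a finite product of invertible
ideals $I$ for which the ring $R/I$ is self-injective and either local
or von~Neumann regular;
\item every nonzero principal ideal is a finite product of invertible
ideals $I$, each of which either lies in a single maximal ideal $M$,
with $R_M$ almost maximal, or has a self-injective von~Neumann regular
quotient ring~$R/I$.
\end{enumerate}
\end{thm}

\begin{proof}
 Proposition~\ref{steep-prop} gives (i)~$\Longrightarrow$~(ii).

 (ii)~$\Longrightarrow$~(iii): fix a nonzero nonunit $r\in R$, and put
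$h=v(r)$.
 For $k\ge1$, let $U_k\subset X_r$ consist of all $M$ for which there is
$\gamma\in\Gamma_M$ with $0<k\gamma\le v_M(h)$.
 Then $X_r=U_1\supset U_2\supset\dotsb$.
 If $g\ge0$ and $kg\le h$, then $V(g)\subset U_k$.
 Conversely,
\begin{itemize}
\item[$(*)$] for any $M\in U_k$ and any neighborhood $W$ of $M$ in
$X_r$, there is $g\in G^+$ with $kg\le h$ and $M\in V(g)\subset W$.
\end{itemize}
 Indeed, lift $\gamma$ to $u\in G^+$.
 Choose a clopen neighborhood $W'\subset W$ of $M$ contained in $V(u)$
and disjoint from $V(ku-h)$.
 By~\eqref{component}, the element $g=u\wedge h_{W'}$ is as required.

 Let us show that the sets $U_k$ are clopen.
 Take a maximal family of pairwise disjoint elements $g_j>0$ with
$kg_j\le h$.
 By Theorem~\ref{necessity-thm} and Lemma~\ref{gluing-lem}(b), there is
an element $u_k$ which equals $g_j$ on $[g_j]$ and vanishes on
the complement of the supremum of these polars.
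 By Lemma~\ref{gluing-lem}(a), we have $0\le ku_k\le h$; so
$V(u_k)\subset U_k$.
 If the inclusion were strict, then $(*)$ applied to
$W=X_r\setminus V(u_k)$ would allow us to enlarge the family.
 Thus $U_k=V(u_k)$.

 Next, some $U_n$ is finite.
 Otherwise, put $Z_0=X_r$, and suppose that we have a clopen set
$Z_{n-1}$ meeting every $U_k$ in an infinite set.
 Split it into two clopen parts, both of which meet~$U_n$.
 One of them, $Z_n$, still meets every $U_k$ in an infinite set.
 By~$(*)$, the other one contains $V(g_n)$ for some $g_n>0$ with
$ng_n\le h$.
 This produces a steep sequence.

 Fix $n$ for which $U_n$ is finite.
 Being open, $U_n$ consists of isolated points.
 For $1\le k<n$, put $W_k=U_k\setminus U_{k+1}$ and
$s_k=u_k\wedge h_{W_k}$.
 Let $M\in W_k$.
 In a totally ordered group without a least positive element, for any
$\delta>0$ there is $\gamma>0$ with $2\gamma\le\delta$.
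 Since $M\notin U_{k+1}$, it follows that $\Gamma_M$ has a least
positive element~$\varepsilon_M$.
 Moreover, $k\varepsilon_M\le v_M(h)<(k+1)\varepsilon_M$, and so
$v_M(h)=k\varepsilon_M$ and $v_M(u_k)=\varepsilon_M$.
 Hence $v_M(s_k)=\varepsilon_M$ for $M\in W_k$, while $v_M(s_k)=0$ for
all the other maximal ideals.
 Comparing the values at all~$M$, we obtain
$$
 h=\sum\nolimits_{k=1}^{n-1}ks_k+\sum\nolimits_{M\in U_n}h_{\{M\}}.
$$
 The localizations of $R/I_{s_k}$ at maximal ideals are fields, so this
ring is von~Neumann regular.
 The rings $R/I_{h_{\{M\}}}$ are local.
 All of them are self-injective by Lemma~\ref{k-criterion}.

 (iii)~$\Longrightarrow$~(i): the module $K$ is injective by
Lemma~\ref{k-criterion}.
 For an ideal $I$ as in~(iii) and any maximal ideal $M$, the ring
$R_M/IR_M$ is zero, or a field, or isomorphic to~$R/I$.
 In each case it is self-injective.
 So the same lemma applies to $R_M$, which is almost maximal by
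Theorem~\ref{quoted-thm}(a).

 The conditions (i) and~(iii) together clearly imply~(iv).
 Conversely, if $I$ lies in a single maximal ideal $M$ and $R_M$ is
almost maximal, then the local ring $R/I=R_M/IR_M$ is self-injective by
Theorem~\ref{quoted-thm}(a) and Lemma~\ref{k-criterion}.
 So (iv) implies~(iii).
\end{proof}

\begin{cor} \label{finite-dim-cor}
 Let $R$ be a Pr\"ufer domain whose localizations at maximal ideals have
finite Krull dimension.
 Then $R$ has injective dimension at most\/~$1$ if and only if it
satisfies the condition\/~\textup{(iv)} of Theorem~\ref{local-thm}.
 In this case, all these localizations are almost maximal.
\end{cor}

\begin{proof}
 If $K$ is injective, then $G$ has no steep sequences by
Proposition~\ref{steep-prop}.
 It remains to apply Theorem~\ref{local-thm}.
\end{proof}

\Section{Lattice-Valued Valuations}

 Throughout this section, $G$ is a conditionally orthocomplete
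$\ell$-group and $B$ is its Boolean algebra of polars.
 A \emph{$G$-valuation} on a domain $D$ is a map
$v\colon D\setminus\{0\}\rarrow G$, extended by $v(0)=\infty$, such that
$$
 v(xy)=v(x)+v(y)\qquad\text{and}\qquad v(x+y)\ge v(x)\wedge v(y).
$$
 It extends uniquely to the field of fractions of~$D$.
 One has $v(-x)=v(x)$, and therefore
\begin{equation} \label{isosceles}
 v(x)\wedge v(y)=v(x)\wedge v(x+y)=v(y)\wedge v(x+y).
\end{equation}

 Let $v$ be a $G$-valuation on a field~$F$.
 For $a\in F$ and $g\in G$, the formula
$$
 w_{a,g}\Bigl(\sum\nolimits_kx_k(X-a)^k\Bigr)=
 \bigwedge\nolimits_k\bigl(v(x_k)+kg\bigr),\qquad x_k\in F,
$$
defines a $G$-valuation on $F[X]$ extending~$v$, called a \emph{Gauss
valuation}.
 By Lemma~\ref{gluing-lem}(c), the axioms can be checked in the totally
ordered groups $G_p$, where they are classical.
 It is clear that any $G$-valuation $w$ on $F[X]$ extending $v$
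satisfies
\begin{equation} \label{gauss-minimal}
 w(X-a)\ge g\quad\Longrightarrow\quad
 w(P)\ge w_{a,g}(P)\ \text{ for all $P\in F[X]$}.
\end{equation}

 By a \emph{nest} in $F$ we mean a family of pairs
$(a_i,g_i)\in F\times G$, indexed by a nonempty upward directed poset,
such that
$$
 g_i\le g_j\le0\quad\text{and}\quad v(a_j-a_i)\ge g_i
 \qquad\text{whenever $i\le j$}.
$$
 An element $x$ is a \emph{solution} of the nest if $v(x-a_i)\ge g_i$
for all~$i$.

 The following proposition is the essential step of our construction.
 For a totally ordered group $G$, the two cases in its proof correspond
to Kaplansky's pseudo-convergent sequences of transcendental and
algebraic type~\cite{Kap}, and the formula~\eqref{augmentation} is
a limit augmentation in the sense of~\cite{Vaq}.
 In general, the type and the degree vary over the Boolean algebra~$B$.

\begin{prop} \label{solution-prop}
 For any nest in $F$, the $G$-valuation $v$ extends to a $G$-valuation
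$w$ on $F(X)$ for which $X$ is a solution of the nest.
\end{prop}

\begin{proof}
 Put $w_i=w_{a_i,g_i}$, and denote by $\lc(P)$ the leading coefficient
of a polynomial $P\ne0$.
 For $i\le j$ we have $w_j(X-a_i)\ge g_i$.
 So~\eqref{gauss-minimal} and the inequality $g_j\le0$ give
\begin{equation} \label{monotone}
 w_i(P)\le w_j(P)\le v(\lc(P)).
\end{equation}
 Fix an index~$i_0$.

 \emph{Step~1: stable values.}
 Say that $P\ne0$ is \emph{stable on} $c\in B$ if the projection
$cw_i(P)$ is eventually constant in~$i$.
 This property is inherited by smaller polars.
 In view of~\eqref{monotone}, a product of two polynomials is stable on
$c$ if and only if both factors are.

 Let $s(P)\in B$ be the supremum of the polars on which $P$ is stable.
 It is also the supremum of any maximal family of pairwise disjoint such
polars~$c_k$.
 The eventual value of $w_i(P)$ on $c_k$ lies between $w_{i_0}(P)$ and
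$v(\lc(P))$.
 By Lemma~\ref{gluing-lem}(b), these values are the projections of
a unique element $w_\infty(P)\in s(P)G$.
 By Lemma~\ref{gluing-lem}(a), on any polar on which $P$ is stable,
$w_\infty(P)$ equals the eventual value of~$w_i(P)$; and
\begin{equation} \label{limit-bounds}
 w_i(P)\le w_\infty(P)\le v(\lc(P))\qquad\text{on $s(P)$, for all $i$}.
\end{equation}

 \emph{Step~2: a partition of unity.}
 Call a nonzero polar $b$ \emph{transcendental} if $b\le s(P)$ for all
$P\ne0$.
 Call it \emph{algebraic} if there is a monic polynomial $\phi$ of some
degree $n\ge1$ such that $b\wedge s(\phi)=0$, while $b\le s(P)$ for all
nonzero $P$ of degree less than~$n$.
 If a polar $c\ne0$ is not transcendental, choose a monic $\phi$ of
the least degree with $c\not\le s(\phi)$.
 Then $\phi$ is nonconstant, and the part of $c$ complementary to
$s(\phi)$ is algebraic.
 Hence any maximal family of pairwise disjoint polars $b$ of these two
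types has the supremum~$1$.

 It suffices to construct, for each $b$ in this family,
a $bG$-valuation $w^b$ on $F[X]$ extending $bv$ and satisfying
\begin{equation} \label{wanted}
 w^b(X-a_i)\ge bg_i\quad\text{for all $i$},\qquad
 w^b(P)\le bv(\lc(P))\quad\text{for all $P\ne0$}.
\end{equation}
 Indeed, we will then have $w^b(P)\ge bw_{i_0}(P)$
by~\eqref{gauss-minimal}.
 So Lemma~\ref{gluing-lem}(b) provides elements $w(P)\in G$ with
$bw(P)=w^b(P)$ for all~$b$, and $w$ has the required properties by
Lemma~\ref{gluing-lem}(a).
 Replacing $G$ by its direct factor $bG$, we may therefore assume that
$b=1\ne0$.

 Let $S$ be the set of all $P\ne0$ with $s(P)=1$.
 For any finitely many members of $S$, the polars on which all of them
are stable have the supremum~$1$.
 So, by Lemma~\ref{gluing-lem}(a), the set $S$ is closed under
multiplication, $w_\infty(PP')=w_\infty(P)+w_\infty(P')$ on it, and
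$w_\infty(P+P')\ge w_\infty(P)\wedge w_\infty(P')$ whenever
$P$, $P'$, $P+P'\in S$.
 In the transcendental case, $S$ contains all nonzero polynomials.
 Thus $w_\infty$ is a $G$-valuation, and~\eqref{wanted} follows
from~\eqref{limit-bounds}.

 \emph{Step~3: division by~$\phi$.}
 In the algebraic case, $S$ contains all nonzero polynomials of degree
less than~$n$, whereas
\begin{equation} \label{unstable}
 \text{no nonzero multiple of $\phi$ is stable on a nonzero polar.}
\end{equation}
 Let $P$, $P'$ be nonzero polynomials of degree less than~$n$.
 Write $PP'=q\phi+\rho$, where $q$ and $\rho$ have degree less than~$n$.
 Then $\rho\ne0$ by~\eqref{unstable}.
 We claim that
\begin{equation} \label{remainder}
 w_\infty(\rho)=w_\infty(P)+w_\infty(P'),
\end{equation}
and that, when $q\ne0$,
\begin{equation} \label{quotient}
 w_\infty(q)-w_\infty(\rho)\ge0\qquad\text{and}\qquad
 [\,w_\infty(q)-w_\infty(\rho)\,]=1.
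\end{equation}

 There is nothing to prove if $q=0$.
 Otherwise, let $c$ be a polar on which $P$, $P'$, $q$, and $\rho$ are
stable.
 Consider only those indices $i$ for which their values on $c$ have
already stabilized.
 Put
$$
 x=cw_\infty(PP'),\qquad y=cw_\infty(\rho),\qquad z_i=cw_i(q\phi),
 \qquad m=x\wedge y.
$$
 By~\eqref{isosceles}, the elements $x-m$, \ $y-m$, \ $z_i-m$ belong to
$G^+$ and are pairwise disjoint.
 Thus $z_i=m$ on $[x-m]$ and on $[y-m]$, so $q\phi$ is stable on these
polars.
 By~\eqref{unstable} they vanish, that is, $x=y=m$.
 Furthermore, $w_i(\phi)\le0$ by~\eqref{monotone}, and hence
$$
 cw_\infty(q)\ge z_i\ge y.
$$
 On any polar $c'\le c$ on which $w_\infty(q)=w_\infty(\rho)$, this
forces $z_i=y$; so $c'=0$ by~\eqref{unstable}.
 It follows that $c\le[w_\infty(q)-w_\infty(\rho)]$.
 As the supremum of all such $c$ is~$1$, both \eqref{remainder}
and~\eqref{quotient} are proved.

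 \emph{Step~4: the augmentation.}
 Every polynomial has a unique expansion in the powers of $\phi$ with
coefficients of degree less than~$n$.
 With the convention $w_\infty(0)=\infty$, put
\begin{equation} \label{augmentation}
 w\Bigl(\sum\nolimits_kP_k\phi^k\Bigr)=
 \bigwedge\nolimits_kw_\infty(P_k),\qquad\deg P_k<n.
\end{equation}
 This map extends $v$ and satisfies $w(P+P')\ge w(P)\wedge w(P')$.

 By Lemma~\ref{gluing-lem}(c), multiplicativity can be checked in
the totally ordered groups~$G_p$.
 Denote by $\mu$ the composition of $w_\infty$ with the map
$G\rarrow G_p$.
 Let $P=\sum_kP_k\phi^k$ and $P'=\sum_lP'_l\phi^l$ be nonzero.
 Put $\gamma=\min_k\mu(P_k)$ and $\gamma'=\min_l\mu(P'_l)$, and let
$k_0$ and $l_0$ be the least indices at which the minima are attained.
 Write $P_kP'_l=q_{kl}\phi+\rho_{kl}$ as in Step~3.
 The coefficient of $\phi^e$ in the expansion of $PP'$ is
$$
 \sum\nolimits_{k+l=e}\rho_{kl}+\sum\nolimits_{k+l=e-1}q_{kl}.
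$$
 By \eqref{remainder} and~\eqref{quotient}, we have
$\mu(\rho_{kl})=\mu(P_k)+\mu(P'_l)\ge\gamma+\gamma'$ and
$\mu(q_{kl})>\gamma+\gamma'$.
 So every coefficient has value at least $\gamma+\gamma'$.
 For $e=k_0+l_0$, the summand $\rho_{k_0l_0}$ is the only one of value
$\gamma+\gamma'$, so this coefficient has value exactly
$\gamma+\gamma'$.
 Thus $w$ is a $G$-valuation.

 It remains to verify~\eqref{wanted}.
 The top nonzero coefficient $P_k$ of $P$ has the same leading
coefficient as $P$, so the second inequality follows
from~\eqref{limit-bounds}.
 So does the first one when $n\ge2$.
 When $n=1$, we have $\phi=X-a$ and $w(X-a_i)=0\wedge v(a-a_i)$.
 Put $m=g_i\wedge v(a-a_i)$.
 For all $j\ge i$,
$$
 w_j(\phi)\wedge g_i=g_j\wedge v(a-a_j)\wedge g_i=m,
$$
because $g_j\ge g_i$ and $v(a_j-a_i)\ge g_i$.
 Hence $w_j(\phi)=m$ on $[g_i-m]$, and~\eqref{unstable} shows that
$g_i=m$.
 Thus $w(X-a_i)\ge g_i$ in this case as well.
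\end{proof}

\Section{The Realization Theorem}

 It remains to iterate the construction of the previous section.
 The use of a Gauss variable to obtain the B\'ezout property is
the familiar device behind the Nagata function ring; extensions of
lattice-valued valuations to B\'ezout ones were studied by Rump and
Yang~\cite{RY}.

\begin{prop} \label{realization-prop}
 Let $G$ be a conditionally orthocomplete $\ell$-group and $v$ be
a $G$-valuation on a field~$F$.
 Then there are a purely transcendental extension $Q$ of $F$ and
a $G$-valuation $w$ on $Q$ extending $v$ such that \par
\textup{(a)} the ring $R=\{x\in Q\mid w(x)\ge0\}$ is a B\'ezout domain
with the field of fractions~$Q$, and $w$ induces an isomorphism of
$\ell$-groups\/ $\Inv(R)\simeq G$; \par
\textup{(b)} the $R$-module $Q/R$ is injective.
\end{prop}

\begin{proof}
 Let $\lambda$ be an infinite regular cardinal greater than
the cardinality of~$G$.
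 We construct an increasing chain of $G$-valued fields $F_\alpha$,
$\alpha\le\lambda$, starting with $F_0=F$ and taking unions at limit
ordinals.
 The field $F_{\alpha+1}$ is obtained from $F_\alpha$ by adjoining
the following variables, one at a time, in some well-ordered sequence:
\begin{itemize}
\item for each $g\in G$, a variable $X_{\alpha,g}$ with the Gauss
valuation~$w_{0,g}$;
\item for each nest in $F_\alpha$ indexed by a subset of $G$ with
the induced order, a variable solving it, as provided by
Proposition~\ref{solution-prop}.
\end{itemize}
 Put $Q=F_\lambda$, and let $w$ be its $G$-valuation.
 By the choice of $\lambda$, any nest in $Q$ indexed by a subset of $G$
lies in some $F_\alpha$ with $\alpha<\lambda$.
 So it has a solution in~$Q$.

 Part~(a): the map $w\colon Q^\times\rarrow G$ is surjective, since
$w(X_{0,g})=g$.
 For $x\in Q^\times$, choose $y$ with $w(y)=(-w(x))^+$; then $y$ and
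$xy$ belong to $R$, so $Q$ is the field of fractions of~$R$.
 One has $xR\subset yR$ if and only if $w(x)\ge w(y)$.
 For nonzero $x$, $y\in F_\alpha$ with $\alpha<\lambda$, the element
$z=x+yX_{\alpha,0}$ belongs to $xR+yR$ and has the value
$w(x)\wedge w(y)$.
 Hence $xR+yR=zR$, and~(a) follows.

 Part~(b): let $J\subset R$ be a nonzero ideal and
$f\colon J\rarrow Q/R$ be a homomorphism.
 The set $\Lambda=\{-w(r)\mid0\ne r\in J\}\subset G$ consists of
elements $g\le0$, and it is upward directed by the previous paragraph.
 For each $g\in\Lambda$, choose $r_g\in J$ with $w(r_g)=-g$ and
$a_g\in Q$ with $f(r_g)=r_ga_g+R$.
 If $g\le g'$ in $\Lambda$, then $r_g$ is a multiple of $r_{g'}$ in~$R$,
so $f(r_g)=r_ga_{g'}+R$.
 Therefore $r_g(a_{g'}-a_g)\in R$, that is, $w(a_{g'}-a_g)\ge g$.
 We have obtained a nest $(a_g,g)_{g\in\Lambda}$.
 A solution $x\in Q$ satisfies $f(r_g)=r_gx+R$ for all $g\in\Lambda$.
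 Since the elements $r_g$ generate $J$, the map $f$ extends to~$R$.
\end{proof}

 We arrive at the classification announced in the introduction.

\begin{thm} \label{main-thm}
 For an abelian lattice-ordered group $G$, the following conditions are
equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $G\simeq\Inv(R)$ for some Pr\"ufer domain $R$ of injective
dimension at most\/~$1$;
\item for every field $k$, there is a B\'ezout domain $R\supset k$ of
injective dimension at most\/~$1$ with the group of divisibility~$G$;
\item $G$ is conditionally orthocomplete.
\end{enumerate}
 A domain $R$ as in\/~\textup{(i)} is almost maximal if and only if $G$
is a direct sum of totally ordered groups.
 Its localizations at maximal ideals are all almost maximal if and only
if $G$ has no steep sequences.
\end{thm}

\begin{proof}
 The implication (i)~$\Longrightarrow$~(iii) is
Theorem~\ref{necessity-thm}, and (ii)~$\Longrightarrow$~(i) is obvious.
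 To prove (iii)~$\Longrightarrow$~(ii), apply
Proposition~\ref{realization-prop} to the field $k$ with the zero
valuation.
 The last two assertions are contained in
Corollary~\ref{almost-maximal-cor} and Theorem~\ref{local-thm}.
\end{proof}

 The following corollary is an analogue of Krull's theorem on maximal
immediate extensions~\cite{Kr}, in which the residue fields are allowed
to grow.
 Without the condition on the injective dimension, such B\'ezout
extensions are known; see~\cite{RY} and~\cite[Section~3]{HOR}.

\begin{cor} \label{extension-cor}
\textup{(a)} Every Pr\"ufer domain $R_0$ has a faithfully flat extension
$R$ which is a B\'ezout domain of injective dimension at most\/~$1$.
\par
\textup{(b)} One can choose $R$ so that the map $I\longmapsto IR$ is
an isomorphism\/ $\Inv(R_0)\simeq\Inv(R)$ if and only if\/ $\Inv(R_0)$
is conditionally orthocomplete.
 In this case, extension of ideals is a bijection between the ideals of
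$R_0$ and those of~$R$.
\end{cor}

\begin{proof}
 Embed $\Inv(R_0)$ as an $\ell$-subgroup into a conditionally
orthocomplete group~$G$; the product $\prod_M\Gamma_M$ will always do.
 Apply Proposition~\ref{realization-prop} to the resulting $G$-valuation
on the field of fractions of~$R_0$.
 If $I$ is generated by $x_1$,~\dots,~$x_n$, then $IR$ is generated by
an element of value $v(x_1)\wedge\dots\wedge v(x_n)$.
 So the map $\Inv(R_0)\rarrow\Inv(R)\simeq G$ is the given embedding.
 In particular, proper finitely generated ideals remain proper in~$R$.
 Being torsion-free over a Pr\"ufer domain, $R$ is flat, and hence
faithfully flat.
 This proves~(a).
 For the ``if'' in~(b), take $G=\Inv(R_0)$; the ``only if'' is
Theorem~\ref{necessity-thm}.
 The last assertion holds because the ideals of a Pr\"ufer domain
correspond bijectively to the subsets of $G^+$ that are closed upward
and under finite nonempty meets.
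\end{proof}

\begin{ex}
 Let $G$ be the group of bounded sequences of integers, and let $R$ be
a B\'ezout domain provided by Theorem~\ref{main-thm}.
 The group $G$ is generated by the characteristic functions $\chi_S$ of
sets of indices.
 In a totally ordered quotient of $G$, one of the disjoint elements
$\chi_S$ and $1-\chi_S$ vanishes.
 So every $\Gamma_M$ is generated by the image of~$1$, and every $R_M$
is a discrete valuation ring.
 The characteristic functions of single points form a bounded disjoint
sequence.
 Thus $R$ is an almost Dedekind domain of injective dimension~$1$ which
is not h-local.
 In other words, \eqref{matlis-equiv} fails already in Krull
dimension~$1$, with $Q/R$ injective both globally and locally.
\end{ex}

\begin{ex}
 Let $R$ be the ring of entire functions.
 If $f\ne0$ has zeros $z_n$ of multiplicities $m_n$, then
$R/fR\simeq\prod_n\C[z]/(z-z_n)^{m_n}$ is self-injective.
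 So $K$ is injective by Lemma~\ref{k-criterion}.
 By the Weierstrass theorem, the divisors of the functions $z-n$ form
a steep sequence.
 Hence $R$ is not h-local, and it has a localization which is not almost
maximal.
 As $R$ has cardinality $\fc$ and at most $2^\fc$ ideals, both
the bounds in Proposition~\ref{dichotomy-prop}(b) are attained.
\end{ex}

\begin{ex}
 For $G=L^\infty[0,1]$, Theorem~\ref{main-thm} gives a B\'ezout domain
whose injective module $K$ has no nonzero indecomposable submodules.
 Indeed, every submodule of $K$ is a union of submodules $K_g$, so it is
compatible with the decompositions $K=N\oplus N'$ from the proof of
Theorem~\ref{necessity-thm}; and every $g>0$ is a sum of two disjoint
nonzero elements.
 By contrast, over an almost maximal Pr\"ufer domain $K$ is the direct
sum of the uniserial modules $Q/R_M$.
\end{ex}

\begin{rem}
 The results of this paper cover all the integrally closed domains of
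injective dimension at most~$1$, because such domains are Pr\"ufer.
 Indeed, let $I\subset R$ be a finitely generated ideal and
$0\ne r\in I$.
 In the self-injective ring $R/rR$, every finitely generated ideal
coincides with its double annihilator.
 It follows that $I$ is an intersection of principal fractional ideals.
 By a theorem of Krull~\cite[\S34]{Gil}, an integrally closed domain in
which all nonzero finitely generated ideals have this property is
a Pr\"ufer domain.
\end{rem}

\bigskip

\end{document}
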